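\documentclass{llncs}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\DeclareMathOperator{\cw}{cw}
\newcommand{\ssi}{\subseteq_i}
\newcommand{\si}{\supseteq_i}
\newcommand{\dia}{\mathrm{diamond}}
\newcommand{\gem}{\mathrm{gem}}
\newcommand{\runin}[1]{\medskip\noindent{\bf #1.}}

\title{A Short Proof of the Dabrowski--Paulusma Classification of Clique-width for $(H_1,H_2)$-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle
\sloppy

\begin{abstract}
Dabrowski and Paulusma decided, for all pairs $(H_1,H_2)$ apart from 13 non-equivalent ones, whether the class of $(H_1,H_2)$-free graphs has bounded clique-width. Their theorem combines results from other papers with two new bounded cases, two new unbounded cases and an enumeration. We give a simpler proof of it. The main saving is in the two bounded cases. We show that a $(K_3,K_{1,3}+3P_1)$-free graph on at least 46 vertices is within 14 vertex deletions and one bipartite complementation of having maximum degree at most~$2$. We then show that a connected $(K_3,P_1+S_{1,1,2})$-free graph without false twins is $(K_{1,3}+3P_1)$-free, so the second case follows from the first. Neither argument needs any theorem on bipartite graphs or any analysis of odd cycles.
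\end{abstract}

\section{Introduction}\label{s-intro}

Many hard graph problems can be solved in polynomial time on every class of bounded clique-width~\cite{CMR00,OS06}. This has led to a long series of papers that decide which hereditary graph classes have this property; see the survey~\cite{DJP19}. For classes with two forbidden induced subgraphs, the basic reference is the main theorem of Dabrowski and Paulusma~\cite{DP16}. It gives seven conditions on $(H_1,H_2)$ that force bounded clique-width and seven that force unbounded clique-width. Up to a natural equivalence, exactly 13 pairs satisfy none of them. We state this result in full as Theorems~\ref{t-main} and~\ref{t-13}.

\runin{Our Results}
Part of the theorem is a summary of cases that were settled in other papers. Like~\cite{DP16}, we quote such cases; those that we use are listed in Lemmas~\ref{l-bounded} and~\ref{l-unbounded}. We prove everything else, and we assume no result whose proof is in~\cite{DP16}. The two proofs compare as follows.
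\begin{enumerate}
\item For $(K_3,K_{1,3}+3P_1)$-free graphs, the original proof passes from $P_1+S_{1,1,2}$ to $K_{1,3}+2P_1$ and then to $K_{1,3}+3P_1$. Each of the three stages has its own case analysis and uses the classification of $H$-free bipartite graphs~\cite{DP14}. In Section~\ref{s-bounded} we read off the structure of the graph from the neighbourhood of one vertex of degree at least~11.
\item For $(K_3,P_1+S_{1,1,2})$-free graphs, the original proof separately treats bipartite graphs, long odd cycles and the eleven types of vertices around a~$C_5$. We reverse the direction of the reduction and deduce this case from the previous one (Lemma~\ref{l-twins}).
\item The two unbounded cases are obtained in~\cite{DP16} from a general lower bound on $k$-expressions and two constructions. In Section~\ref{s-unbounded} both come from one known modification of a wall.
\item In Section~\ref{s-class} we reduce the enumeration to three cases, by first asking whether the relevant forests are $(4P_1,2P_2)$-free.
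\end{enumerate}

\runin{Related Work}
The two observations that open the proof of Theorem~\ref{t-claw} are also used in~\cite{DP16}. The second of them, that a vertex has few neighbours or few non-neighbours in a given set, is familiar as bounded colour valence in work on graph isomorphism~\cite{KS17,Sc17}. Removing false twins is a standard step; see for example~\cite{DDP17}. To our knowledge, the structure given by Theorem~\ref{t-claw} and the reduction in Lemma~\ref{l-twins} are new.

We claim no novelty for Section~\ref{s-unbounded}. Its first construction is due to Dabrowski, Huang and Paulusma~\cite{DHP19}, who used it for $(\dia,P_2+P_4)$-free graphs. Its $P_6$-freeness is implicit in~\cite{DMNPR23}; see also~\cite{Sc17}. The fact that it makes the second unbounded case of~\cite{DP16} redundant is reflected in later summaries~\cite{DDP17}. The other two parts of Theorem~\ref{t-walls}, as well as Lemma~\ref{l-table}, correspond to lemmas that~\cite{DP16} takes from~\cite{DP14} and~\cite{KS17,Sc17}. We prove them here, as each needs only a few lines.

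Eight of the 13 remaining cases have since been resolved~\cite{BDJLPZ20,BBDJPP21,DDP17,DLP20}. None of the bounded classes found in those papers contains either class of Section~\ref{s-bounded}.

\section{Preliminaries}\label{s-prelim}

All graphs are finite and simple. We write $H\ssi G$, and say that $G$ {\em contains}~$H$, if~$H$ is isomorphic to an induced subgraph of~$G$. A graph that contains none of $H_1,\ldots,H_p$ is {\em $(H_1,\ldots,H_p)$-free}. We use $+$ for disjoint union, $\overline{G}$ for the complement of~$G$ and $N(v)$ for the set of neighbours of~$v$. Distinct vertices $u,v$ with $N(u)=N(v)$ are {\em false twins}. A vertex {\em dominates} itself and its neighbours, and a subgraph dominates whatever its vertices dominate.

As usual, $P_r$, $C_r$ and $K_r$ are the path, cycle and complete graph of order~$r$. The tree $S_{h,i,j}$, where $1\leq h\leq i\leq j$, consists of three paths with $h$, $i$ and~$j$ edges that share an end-vertex. The {\em claw} is $K_{1,3}=S_{1,1,1}$ and the {\em fork} is $S_{1,1,2}$. The {\em paw}, {\em diamond} and {\em gem} are the complements of $P_1+P_3$, $2P_1+P_2$ and $P_1+P_4$, respectively. A graph belongs to~${\cal S}$ if each of its components is a path or some~$S_{h,i,j}$.

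The {\em clique-width} $\cw(G)$ is the least number of labels with which~$G$ can be built from single labelled vertices by taking disjoint unions, adding all edges between two different label classes, and changing one label into another. A {\em subgraph complementation} exchanges edges and non-edges inside a vertex set. A {\em bipartite complementation} does so between two disjoint vertex sets. We use the following standard facts.

\begin{enumerate}[{Fact} 1.]
\item\label{f-ops} For each $k$ there is a function $f$ such that $\cw(G)\leq f(\cw(G'))$ and $\cw(G')\leq f(\cw(G))$ whenever $G'$ arises from $G$ by at most $k$ vertex deletions, subgraph complementations and bipartite complementations~\cite{KLM09,LR04}.
\item\label{f-easy} Graphs of maximum degree at most~$2$ have clique-width at most~$4$, and $P_4$-free graphs have clique-width at most~$2$~\cite{CO00}.
\item\label{f-twins} The clique-width of a graph is the largest clique-width of a component, and it is unchanged when one of two false twins is deleted. (Both statements are immediate from the definition.)
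\item\label{f-walls} Walls (hexagonal grids) are bipartite and have maximum degree at most~$3$. For each fixed~$k$, the graphs obtained from walls by subdividing every edge $k$ times have unbounded clique-width~\cite{LR06}.
\end{enumerate}

Following~\cite{DP16}, we call two classes {\em equivalent} if their unordered pairs of forbidden graphs are linked by a sequence of steps, each of which complements both graphs or exchanges $K_3$ with the paw. Olariu~\cite{Ol88} proved that a connected paw-free graph is $K_3$-free or complete multipartite, and in the latter case it is $P_4$-free. So, by Facts~\ref{f-ops}--\ref{f-twins}, equivalence preserves both boundedness and unboundedness of clique-width.

The next two lemmas collect the cases that we take from the literature. The proof in~\cite{DP16} relies on all of them too.

\begin{lemma}\label{l-bounded}
The class of $(H_1,H_2)$-free graphs has bounded clique-width if $(H_1,H_2)$ is one of the following pairs:
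\begin{itemize}
\item $(K_3,K_{1,3}+P_2)$, $(K_3,S_{1,1,3})$~{\rm\cite{DLRR12}} or $(K_3,P_6)$~{\rm\cite{BKM06}};
\item $(\dia,2P_1+P_3)$, $(\dia,3P_1+P_2)$ or $(\dia,P_2+P_3)$~{\rm\cite{DHP19}};
\item $(\gem,P_1+P_4)$~{\rm\cite{BLM04}} or $(\gem,P_5)$~{\rm\cite{BLM05}};
\item $(K_4,2P_1+P_3)$~{\rm\cite{BDHP17}} or $(\overline{K_{1,3}},K_{1,3})$~{\rm\cite{BL02,BM02}}.
\end{itemize}
\end{lemma}

\begin{lemma}\label{l-unbounded}
The following classes have unbounded clique-width:
\begin{itemize}
\item $(H_1,H_2)$-free graphs, whenever $H_1,H_2\notin{\cal S}$~{\rm\cite{LR06}};
\item $(C_4,K_{1,3},K_4,\dia)$-free graphs and $(K_4,2P_2)$-free graphs~{\rm\cite{BELL06}};
\item split graphs, and hence $(C_4,2P_2)$-free graphs~{\rm\cite{MR99}};
\item $(\dia,5P_1)$-free graphs and $(4P_1,\overline{3P_1+P_2})$-free graphs~{\rm\cite{DGP14}};
\item $2P_3$-free bipartite graphs~{\rm\cite{LV08}}.
\end{itemize}
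\end{lemma}

\section{Two Classes of Bounded Clique-width}\label{s-bounded}

Every graph $G$ in this section is $K_3$-free. Thus all neighbourhoods are independent sets, and any vertex forms an induced claw with any three of its neighbours.

\begin{theorem}\label{t-claw}
Every $(K_3,K_{1,3}+3P_1)$-free graph $G$ on at least $46$ vertices can be turned into a graph of maximum degree at most~$2$ by at most $14$ vertex deletions and at most one bipartite complementation. Hence $(K_3,K_{1,3}+3P_1)$-free graphs have bounded clique-width.
\end{theorem}

\begin{proof}
We use two observations.
\begin{enumerate}[(a)]
\item An induced claw dominates all but at most five vertices. Indeed, the other vertices induce a $(K_3,3P_1)$-free graph, and the Ramsey number $R(3,3)$ is~$6$.
\item A vertex with at least three neighbours in an independent set has at most two non-neighbours in that set. Otherwise $G$ contains $K_{1,3}+3P_1$.
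\end{enumerate}
We may assume that $G$ has a vertex of degree at least~$3$, and so an induced claw. By~(a), the neighbourhoods of its four vertices cover at least $41$ vertices. Hence some vertex~$b$ has degree at least~$11$. Let $A=N(b)$, and let $B$ be the set of vertices with at least three neighbours in~$A$. Then $A$ is independent and disjoint from~$B$. By~(b), each vertex of~$B$ has at most two non-neighbours in~$A$. So any two vertices of~$B$ have a common neighbour, and $B$ is independent too.

A vertex outside $B$ dominates at most two vertices of~$A$. An induced claw in $G-B$ would therefore leave at least $11-8=3$ vertices of~$A$ undominated, giving an induced $K_{1,3}+3P_1$. So $G-B$ has maximum degree at most~$2$. Take a claw formed by $b$ and three vertices of~$A$. It dominates at most six vertices outside $A\cup B$, so by~(a) there are at most $11$ vertices outside $A\cup B$. We delete them.

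By~(b), a vertex of $A$ with at least three non-neighbours in $B$ is non-adjacent to more than half of~$B$. As there are at most $2|B|$ non-adjacent pairs in $A\times B$, there are at most three such vertices. We delete these as well. A bipartite complementation between $B$ and the rest of $A$ now gives maximum degree at most~$2$. The last assertion of the theorem follows from Facts~\ref{f-ops} and~\ref{f-easy}.\qed
\end{proof}

The next lemma reduces the second class to the first.

\begin{lemma}\label{l-twins}
Every connected $(K_3,P_1+S_{1,1,2})$-free graph $G$ without false twins is $(K_{1,3}+3P_1)$-free.
\end{lemma}

\begin{proof}
We write $(p;q,r;s,t)$ for the fork with edges $pq$, $pr$, $ps$ and $st$. By assumption, every induced fork dominates~$G$.

\runin{Claim 1} {\em $G$ is $(C_4+2P_1)$-free.}

\smallskip\noindent
Let $Z$ be the set of vertices not dominated by an induced cycle $c_1c_2c_3c_4$, and suppose that $z,z'\in Z$ are distinct and non-adjacent. Let $w$ be any vertex outside~$Z$ with a neighbour in~$Z$; one exists because $G$ is connected. Then $w$ is not on the cycle but has a neighbour on it, say~$c_1$. For each $u\in Z\cap N(w)$, the fork $(c_1;c_2,c_4;w,u)$ is induced, so $u$ is adjacent to all of $Z\setminus N(w)$. Since $G$ is $K_3$-free, it follows that $Z\cap N(w)$ and $Z\setminus N(w)$ are independent sets with all possible edges between them. So $z$ and $z'$ lie in the same one of these sets. Hence they have the same neighbours in~$Z$, and $w$ is adjacent to both or to neither. As $w$ was arbitrary, $z$ and $z'$ are false twins. This contradiction proves Claim~1.

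\medskip\noindent
Now suppose that $G$ has an induced $K_{1,3}+3P_1$ with centre~$x$, leaves $x_1,x_2,x_3$ and isolated vertices $z_1,z_2,z_3$.

\runin{Claim 2} {\em Every vertex $w\neq x$ that is adjacent to some $x_i$ is adjacent to $z_1$, $z_2$ and~$z_3$.}

\smallskip\noindent
Say $w$ is adjacent to $x_1$, and hence not to~$x$. If $w$ is adjacent to neither $x_2$ nor~$x_3$, then the claim holds because $(x;x_2,x_3;x_1,w)$ dominates~$G$. Otherwise $w$, $x$ and two leaves induce a~$C_4$. By Claim~1, $w$ then has two neighbours among $z_1,z_2,z_3$, say $z_1$ and~$z_2$. As $(w;z_1,z_2;x_1,x)$ dominates~$G$, the vertex $w$ is also adjacent to~$z_3$. This proves Claim~2.

\medskip\noindent
Since $G$ has no false twins, we may assume that some vertex $w$ is adjacent to~$x_1$ but not to~$x_2$, and that some vertex $y$ is adjacent to $z_1$ but not to~$z_2$. Neither of them is~$x$. By Claim~2, $w$ is adjacent to $z_1$ and~$z_2$, while $y$ is adjacent to neither $x_1$ nor~$x_2$. Moreover, $w$ and $y$ are non-adjacent, as both are neighbours of~$z_1$. So $(w;x_1,z_2;z_1,y)$ is an induced fork that does not dominate~$x_2$, a contradiction.\qed
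\end{proof}

\begin{theorem}\label{t-fork}
The class of $(K_3,P_1+S_{1,1,2})$-free graphs has bounded clique-width.
\end{theorem}

\begin{proof}
Let $c$ be the bound given by Theorem~\ref{t-claw}. By Fact~\ref{f-twins}, a smallest graph in the class with clique-width greater than~$c$ would be connected and have no false twins. Lemma~\ref{l-twins} shows that there is no such graph.\qed
\end{proof}

\section{Three Classes of Unbounded Clique-width}\label{s-unbounded}

The gem contains the diamond. So part~(i) below covers both unbounded cases that~\cite{DP16} contributes to the classification, namely $(\dia,P_6)$ and $(\gem,P_2+P_4)$. Part~(ii) follows the argument of~\cite{DP14}, and part~(iii) goes back to~\cite{KS17,Sc17}.

\begin{theorem}\label{t-walls}
The following classes have unbounded clique-width:
\begin{enumerate}[(i)]
\item $(\dia,P_6,P_2+P_4)$-free graphs;
\item $(2P_1+2P_2,2P_1+P_4,4P_1+P_2,3P_2)$-free bipartite graphs;
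\item $(4P_1,\gem)$-free graphs.
\end{enumerate}
\end{theorem}

\begin{proof}
Take a wall with bipartition $(X,Y)$. Let $W$ be obtained by subdividing each edge once, and let $M$ be the set of new vertices. By Facts~\ref{f-ops} and~\ref{f-walls}, it is enough to check that the graphs built below lie in the stated classes.

(i) In $W$, complement between $X$ and~$Y$. Then $X\cup Y$ induces a complete bipartite graph. Each triangle consists of a vertex of $M$ and its two neighbours, so no two triangles share an edge and there is no diamond. The two neighbours of a vertex of~$M$ are adjacent, so the inner vertices of any induced path lie in $X\cup Y$. This set induces a $P_4$-free graph, so there is no induced~$P_6$. The middle edge of an induced $P_4$ dominates $X\cup Y$, and $M$ is independent, so there is no induced $P_2+P_4$.

(ii) In $W$, complement between the two sides $X\cup Y$ and~$M$. As $W$ is $(C_4,K_{1,4})$-free, no independent set of the new graph has two vertices on each side, and every independent set of size five lies within one side. The latter property excludes $4P_1+P_2$. An induced $2P_2$ or $P_4$ has two vertices on each side and a non-adjacent pair on opposite sides. So the two isolated vertices of an induced $2P_1+2P_2$ or $2P_1+P_4$ would extend to an independent set with two vertices on each side. Finally, an induced $3P_2$ would give a $C_6$ in~$W$, and $W$ has none.

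(iii) Instead, replace each edge $xy$ of the wall, where $x\in X$, by a path $xpqy$. Let $P$ and $Q$ be the sets of all the vertices $p$ and~$q$, respectively. Complement each of $X\cup Y$, $P$ and~$Q$. These sets become cliques, so there is no induced~$4P_1$. The neighbourhood of~$x$ consists of two cliques with no edges between them. In the neighbourhood of~$p$, the vertex $q$ is isolated and the rest is a clique together with~$x$. By symmetry between $X,P$ and $Y,Q$, every neighbourhood is $P_4$-free, so there is no induced gem.\qed
\end{proof}

\section{Classifying Classes of $(H_1,H_2)$-Free Graphs}\label{s-class}

Let $[F,F']$ denote the class of $(F,\overline{F'})$-free graphs. Complementing both forbidden graphs shows that $[F,F']$ is equivalent to $[F',F]$, which is the class of $(\overline{F},F')$-free graphs. Also, $[P_1+P_3,F']$ is equivalent to $[3P_1,F']$. With $F=H_1$ and $F'=\overline{H_2}$, the conditions below are those of~\cite{DP16}, in the same order.

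\begin{theorem}\label{t-main}
Let ${\cal G}$ be a class that is equivalent to $[F,F']$. Then ${\cal G}$ has bounded clique-width in each of the following cases:
\begin{enumerate}[{\rm B}1.]
\item $F\ssi P_4$ or $F'\ssi P_4$;
\item $F$ and $F'$ are edgeless;
\item $F\ssi P_1+P_3$ and $F'\ssi K_{1,3}+3P_1$, $K_{1,3}+P_2$, $P_1+S_{1,1,2}$, $P_6$ or $S_{1,1,3}$;
\item $F\ssi 2P_1+P_2$ and $F'\ssi 2P_1+P_3$, $3P_1+P_2$ or $P_2+P_3$;
\item $F\ssi P_1+P_4$ and $F'\ssi P_1+P_4$ or $P_5$;
\item $F\ssi 4P_1$ and $F'\ssi 2P_1+P_3$;
\item $F\ssi K_{1,3}$ and $F'\ssi K_{1,3}$.
\end{enumerate}
It has unbounded clique-width in each of the following cases:
\begin{enumerate}[{\rm U}1.]
\item $F\notin{\cal S}$ and $\overline{F'}\notin{\cal S}$;
\item $\overline{F}\notin{\cal S}$ and $F'\notin{\cal S}$;
\item $F\si K_{1,3}$ or $2P_2$, and $F'\si 4P_1$ or $2P_2$;
\item $F\si P_1+P_4$ and $F'\si P_2+P_4$;
\item $F\si 2P_1+P_2$ and $F'\si K_{1,3}$, $5P_1$, $P_2+P_4$ or $P_6$;
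\item $F\si 3P_1$ and $F'\si 2P_1+2P_2$, $2P_1+P_4$, $4P_1+P_2$, $3P_2$ or $2P_3$;
\item $F\si 4P_1$ and $F'\si P_1+P_4$ or $3P_1+P_2$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may pass freely between equivalent classes. Case B1 follows from Fact~\ref{f-easy}. In case B2 the graphs have bounded order, by Ramsey's Theorem. For B3 it suffices to consider $(K_3,F')$-free graphs, which are covered by Theorems~\ref{t-claw} and~\ref{t-fork} and Lemma~\ref{l-bounded}. Cases B4--B7 are in Lemma~\ref{l-bounded}.

Cases U1--U3 follow from Lemma~\ref{l-unbounded}. Cases U5, U6 and U7 follow from Lemma~\ref{l-unbounded} together with parts (i), (ii) and~(iii) of Theorem~\ref{t-walls}, respectively. Finally, U4 is a special case of U5, because $2P_1+P_2\ssi P_1+P_4$.\qed
\end{proof}

To find the classes that Theorem~\ref{t-main} misses, we first list the graphs in ${\cal S}$ that escape~U6. The list is an explicit form of a lemma in~\cite{DP14}.

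\begin{lemma}\label{l-table}
Let $H\in{\cal S}$ be $(2P_1+2P_2,2P_1+P_4,4P_1+P_2,3P_2,2P_3)$-free and have an edge. Write $H=D+R$, where $D$ is a largest component and $R$ may have no vertices. Then one of the following rows applies.
\begin{center}
\setlength{\tabcolsep}{8pt}
\begin{tabular}{l|l}
$D$ & $R$\\\hline
$P_2$, $P_3$ & $R\ssi 3P_1$ or $R\ssi P_1+P_2$\\
$K_{1,3}$ & $R\ssi 3P_1$ or $R\ssi P_2$\\
$P_4$ & $R\ssi P_2$\\
$P_5$, $S_{1,1,2}$, $S_{1,1,3}$ & $R\ssi P_1$\\
$P_6$, $S_{1,2,2}$, $S_{1,2,3}$ & $R$ has no vertices
\end{tabular}
\end{center}
\end{lemma}

\begin{proof}
Both $P_7$ and $S_{1,1,4}$ contain $2P_3$, and $S_{2,2,2}$ contains $3P_2$, so $D$ is in the left column. As $H$ is $2P_3$-free, $R$ is $P_3$-free. As $D$ has an edge, $R$ is $(2P_1+P_2,4P_1,2P_2)$-free. Hence $R\ssi 3P_1$ or $R\ssi P_1+P_2$. If $D=K_{1,3}$, then $R\neq P_1+P_2$, since $H$ is $(4P_1+P_2)$-free. In the last three rows $D$ contains~$P_4$, so $R$ is $2P_1$-free. In the last two rows $D$ contains $2P_2$ or $2P_1+P_2$, so $R$ is also edgeless. In the last row $D$ contains $P_1+P_4$, so $R$ has no vertices.\qed
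\end{proof}

\begin{theorem}\label{t-13}
A class defined by two forbidden induced subgraphs is not covered by Theorem~\ref{t-main} if and only if it is equivalent to one of the following $13$ pairwise non-equivalent classes $[F,F']$:
\begin{enumerate}
\item $F=3P_1$ and $F'$ is $P_1+2P_2$, $P_1+P_2+P_3$, $P_2+P_4$, $P_1+P_5$, $P_1+S_{1,1,3}$, $S_{1,2,2}$ or $S_{1,2,3}$;
\item $F=2P_1+P_2$ and $F'$ is $P_1+2P_2$, $P_1+P_2+P_3$ or $P_1+P_5$;
\item $F=P_1+P_4$ and $F'$ is $P_1+2P_2$ or $P_2+P_3$;
\item $F=F'=2P_1+P_3$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that the class of $(H_1,H_2)$-free graphs is not covered. By U1 and~U2, we have $H_i\in{\cal S}$ and $\overline{H_j}\in{\cal S}$ for some $i,j$. A forest whose complement is a forest has at most four vertices, by counting edges, and is then easily seen to be an induced subgraph of~$P_4$. So $i\neq j$ by~B1, and our class is $[F,F']$ with $F,F'\in{\cal S}$. By equivalence, we may assume that neither graph is $P_1+P_3$. All conditions of Theorem~\ref{t-main} fail for both $(F,F')$ and $(F',F)$.

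Call a graph in ${\cal S}$ {\em small} if it is $(4P_1,2P_2)$-free. Such a graph has at most one component with an edge, and this component is $P_2$, $P_3$, $P_4$, $K_{1,3}$ or $S_{1,1,2}$. So if $F$ or $F'$ is small, then by~B1 it is one of
\begin{equation}\label{e-small}
3P_1,\quad K_{1,3},\quad 2P_1+P_2,\quad P_1+P_4,\quad S_{1,1,2}.
\end{equation}
By symmetry, there are three cases.

\runin{Case 1} {\em Neither graph is small.}\\
By U3, both graphs are $(K_{1,3},2P_2)$-free. So each contains $4P_1$ and has the form $sP_1+P_k$ with $k\leq 4$. By U7, both are $(P_1+P_4,3P_1+P_2)$-free, so each is edgeless or is $2P_1+P_3$. By B2, one of them is $2P_1+P_3$. By B6 and U5, the other is not edgeless. This gives item~4.

\runin{Case 2} {\em $F=3P_1$.}\\
By B2 and U6, Lemma~\ref{l-table} applies to~$F'$. Removing the graphs covered by~B3 from the table leaves the seven graphs of item~1.

\runin{Case 3} {\em $F$ is small and neither graph is $3P_1$.}\\
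If $F$ contains a claw, then $F'$ is small by~U3. The last three graphs in~(\ref{e-small}) contain $2P_1+P_2$, so U5 gives first $F'=K_{1,3}$ and then $F=K_{1,3}$, contrary to~B7. Hence $F$ is $2P_1+P_2$ or $P_1+P_4$. By U6, $F'$ is edgeless or appears in Lemma~\ref{l-table}. By U5 it is $(K_{1,3},5P_1,P_2+P_4,P_6)$-free, and by B5 it is contained in neither $P_1+P_4$ nor~$P_5$. So $F'$ is one of
\[
4P_1,\ \ 3P_1+P_2,\ \ 2P_1+P_3,\ \ P_2+P_3,\ \ P_1+2P_2,\ \ P_1+P_2+P_3,\ \ P_1+P_5.
\]
If $F=2P_1+P_2$, then B4 removes the first four, leaving item~2. If $F=P_1+P_4$, then U7 removes those that contain $4P_1$, leaving item~3.

\medskip\noindent
For the converse, let $(F,F')$ be one of the 13 pairs. The pairs that describe an equivalent class are obtained by some of the following steps: replacing $3P_1$ by $P_1+P_3$, swapping the two entries, and complementing both entries. In particular, the 13 classes are pairwise non-equivalent. As $F$ and $F'$ lie in ${\cal S}$ and contain~$3P_1$, conditions B1, U1 and U2 always fail. The complemented entries contain $K_3$ and are $(3P_1,2P_2)$-free, so they satisfy no other condition either. It remains to test the uncomplemented pairs, in both orders.

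In eleven cases $F'$ contains $P_1+2P_2$, which no graph allowed by B2--B7 does. In the other two cases both graphs have five vertices and an edge. This leaves only~B5, which fails because $F'$ is neither $P_1+P_4$ nor~$P_5$.

Every graph involved is contained in $P_1+S_{1,1,3}$ or $S_{1,2,3}$. Deleting one vertex from either of these never gives a six-vertex graph named in~U6, so U6 fails. Each of U3, U4, U5 and U7 requires both graphs to contain one of $K_{1,3}$, $2P_2$, $4P_1$ and $2P_1+P_2$, which settles item~1. In items 2--4 both graphs are $(K_{1,3},5P_1,P_2+P_4,P_6)$-free, so U4 and U5 fail. Here $F$ is also $2P_2$-free, so U3 would need $F\si 4P_1$ and $F'\si 2P_2$, which never hold together. Finally, U7 fails: in item~2 the graph $F$ contains none of the graphs named in~U7, in item~3 both graphs are $4P_1$-free, and in item~4 both are $(P_1+P_4,3P_1+P_2)$-free.\qed
\end{proof}

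In all 13 cases $F$ is disconnected. So only two of them can be described by a pair of connected forbidden graphs, namely those equivalent to $(K_3,S_{1,2,2})$ and $(K_3,S_{1,2,3})$. This is the division into two and eleven cases stated in~\cite{DP16}.

\section{Conclusions}\label{s-con}

We have derived the classification of~\cite{DP16} from a subset of the outside results used there. The proof also explains why its two $K_3$-free classes have bounded clique-width. After passing to components and removing false twins, their graphs are a bounded number of operations away from disjoint unions of paths and cycles. As far as we know, five of the 13 cases are still open (see~\cite{DJP19,DMNPR23}). One of them is that of $(K_3,P_1+S_{1,1,3})$-free graphs. In such a graph every induced $S_{1,1,3}$ is dominating, and it would be interesting to know whether there is an analogue of Lemma~\ref{l-twins} for this class.

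\end{document}
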